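\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\hat}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short construction of the transfer morphism for symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Uljarevi\'c's theorem that an inclusion of Liouville domains induces a transfer morphism on the Floer homology of an exact symplectomorphism. The proof uses one explicit Hamiltonian and one application of Stokes' theorem. It needs no estimate on the orbits in the subdomain, so the symplectomorphism never has to be rescaled or deformed.
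\end{abstract}

\maketitle

\section{Introduction}

Let $W_1\subset W_2$ be Liouville domains of equal dimension that share a Liouville form. Viterbo \cite{V} associated with such an inclusion a map
\begin{equation}\label{eq:viterbo}
SH_\ast(W_2)\to SH_\ast(W_1).
\end{equation}
Symplectic homology is the case $\phi=\id$, $a=\infty$ of the groups $HF_\ast(W,\phi,a)$ of \cite{U1}. Here $\phi$ is an exact symplectomorphism of $W$, and the slope $a$ is \emph{admissible}: it is either $\infty$ or a number that is not the period of a closed Reeb orbit on $\partial W$. Groups with different slopes are related by continuation maps, all of which we denote by $c$. Uljarevi\'c \cite{U2} extended \eqref{eq:viterbo} to these groups. The purpose of this note is to reprove his theorem more simply.

\begin{theorem}[{\cite[Theorem 1.1]{U2}}]\label{thm:main}
Let $\phi$ be an exact symplectomorphism of $W_1$, extended to $W_2$ by the identity. For all $0<a\le b\le\infty$, with $a$ admissible for $W_2$ and $b$ admissible for $W_1$, there is a linear map
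\[T_{a,b}\colon HF_\ast(W_2,\phi,a)\to HF_\ast(W_1,\phi,b).\]
If $(a',b')$ is another such pair, with $a\le a'$ and $b\le b'$, then the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
HF_\ast(W_2,\phi,a)\arrow{r}{T_{a,b}}\arrow{d}[swap]{c}& HF_\ast(W_1,\phi,b)\arrow{d}{c}\\
HF_\ast(W_2,\phi,a')\arrow{r}{T_{a',b'}}&HF_\ast(W_1,\phi,b')
\end{tikzcd}
\end{equation}
commutes. For $\phi=\id$, the map $T_{\infty,\infty}$ is Viterbo's map \eqref{eq:viterbo}.
\end{theorem}

A transfer morphism is obtained by discarding the orbits of a Hamiltonian that lie away from $W_1$. One has to show that these span a subcomplex, and that the quotient is a Floer complex of $W_1$. In \cite{U2} the two kinds of orbits are separated by the sign of the action. The action of the orbits in $W_1$ involves a primitive of $\phi^\ast\lambda-\lambda$. So $\phi$ is first shrunk by the Liouville flow, and isotopy invariance is used to undo the shrinking. The Hamiltonian is assembled from seven pieces, and both the confinement of trajectories and the commutativity of \eqref{eq:square} are taken from Gutt \cite{G}. For $\phi=\id$, Cieliebak and Oancea \cite{CO} combine action estimates with a no-escape lemma and a lemma on the asymptotics of trajectories; see the summary in \cite[\S2.2]{Z}. For slopes below the shortest period, Kim and Kwon \cite{KK} recently related the two groups by an exact triangle, using the no-escape lemma and Morse--Bott compactness.

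Our proof has three steps. Write $r_1,r_2$ for the radial coordinates of the two domains.
\begin{enumerate}
\item The single formula $\beta(r_1-g(r_1))+\alpha g(r_2)$, with $g$ convex, supplies all the Hamiltonians we need. Their outer orbits have negative action because of a pointwise inequality, so they need not be classified.
\item We cut off the action so that it ignores $\phi$ and the inner orbits. If the Hamiltonian is exactly $\beta r_1$ where the cut-off varies, the result still decreases along trajectories. This gives the subcomplex, the identification of the quotient, and the compatibility with continuation.
\item One direct limit takes care of independence of choices, equal slopes, infinite slopes and the square \eqref{eq:square}.
\end{enumerate}
The Hamiltonian in the first step has the shape of Viterbo's long step. The second step is a smoothed form of the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS}; see also \cite[Lemma 2.2]{CO}. Versions of that principle which allow asymptotes on the outer side appear in \cite[\S5.2.7]{A} and in the barricades of Ganor and Tanny \cite{GT}. Our contribution is to show that, suitably normalized, these two ingredients suffice. The proof assumes only the foundations of Floer homology recalled in Section~\ref{sec:floer}.

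\subsection{Applications}
Theorem~\ref{thm:main} does not say how large $T_{a,b}$ is when $\phi\ne\id$. The estimate needed for applications can be read off from the construction.

\begin{theorem}\label{thm:bound}
If $b<\infty$, then $\dim\ker T_{a,b}+\dim\operatorname{coker}T_{a,b}$ is bounded by a constant independent of $\phi$.
\end{theorem}

For small $\varepsilon>0$, the iterated ratio of \cite{U2} is $\kappa(W,\phi)=\limsup_{m}\frac1m\dim HF_\ast(W,\phi^m,\varepsilon)$.

\begin{corollary}[{\cite[Theorem 1.2]{U2}}]\label{cor:kappa}
$\kappa(W_1,\phi)=\kappa(W_2,\phi)$.
\end{corollary}

In \cite{U2} this is combined with a computation in $T^\ast S^n$, which we do not repeat, to show that Dehn--Seidel twists in Liouville domains of dimension at least four have infinite order.

\subsection{Conventions}
We use the signs of \cite{U1,U2}: $\omega=d\lambda$, $\omega(X_H,\cdot)=dH$, and $\omega(\cdot,J\cdot)$ is a metric. The Liouville field $Z$ is given by $\omega(Z,\cdot)=\lambda$, so that
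\begin{equation}\label{eq:lambdaX}
\lambda(X_H)=-dH(Z).
\end{equation}
Coefficients are in $\mathbb Z_2$. Gradings play no role and are omitted from now on.

\section{Preliminaries}

\subsection{Liouville domains}
A Liouville domain is a compact exact symplectic manifold $(W,d\lambda)$ such that $Z$ points strictly outwards along $\partial W$. As in \cite{U2}, boundaries are connected. The completion $\hat W$ carries the complete Liouville flow $\psi^\tau$. The radial coordinate $r\colon\hat W\to[0,\infty)$ is defined by $\{r\le e^\tau\}=\psi^\tau(W)$. It is smooth where it is positive, and there $dr(Z)=r$. The field $X_r$ is tangent to the levels of $r$ and equals minus the Reeb field on each of them. The Reeb periods form a closed, nowhere dense subset of $\R$.

\subsection{Floer homology for exact symplectomorphisms}\label{sec:floer}
An exact symplectomorphism of $W$ is a diffeomorphism $\phi$, supported in the interior, for which $\phi^\ast\lambda-\lambda$ is exact. \emph{Floer data} of finite admissible slope $a$ is a family $(H_t,J_t)_{t\in\R}$ of Hamiltonians and compatible almost complex structures on $\hat W$ with
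\[H_{t+1}=H_t\circ\phi,\qquad J_{t+1}=\phi^\ast J_t.\]
Outside a compact set, $J_t$ is cylindrical as in \cite{U1} and $H_t=ar+\mathrm{const}$. (The constant is zero in \cite{U1}, but it does not affect the equations below.) \emph{Continuation data} is a family $(H_s,J_s)$ of such pairs, constant for large $|s|$, whose slope is nondecreasing in $s$. Intermediate slopes need not be admissible.

An \emph{orbit} is a solution of $\dot\gamma=X_{H_t}(\gamma)$ with $\phi(\gamma(t+1))=\gamma(t)$. A \emph{trajectory} from $\gamma_-$ to $\gamma_+$ is a map $u\colon\R^2\to\hat W$ with
\begin{equation}\label{eq:floer}
\partial_tu-X_{H_{s,t}}(u)=J_{s,t}\,\partial_su,\qquad \phi(u(s,t+1))=u(s,t),
\end{equation}
such that $u(s,\cdot)\to\gamma_\pm$ in $C^1$ as $s\to\pm\infty$. Data is \emph{regular} if the orbits are nondegenerate and the trajectories are cut out transversely. Regular Floer data defines a complex $CF(H,J)$ generated by the orbits. Its differential, and likewise a continuation map, sends $\gamma_-$ to the sum of the ends $\gamma_+$ of the rigid trajectories starting at $\gamma_-$. We use two standard facts.

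\smallskip
\noindent\textbf{(F1)} \cite[\S2]{U1}. On homology, continuation maps are independent of choices and compatible with composition. They define the groups $HF(W,\phi,a)$, and $HF(W,\phi,\infty)$ is their direct limit. The map from slope $a$ to slope $a'$ is an isomorphism if $[a,a']$ contains no period. Consequently, for every admissible $a\in(0,\infty]$,
\begin{equation}\label{eq:limit}
HF(W,\phi,a)=\varinjlim_{0<\alpha<a}HF(W,\phi,\alpha),\qquad \alpha\text{ admissible}.
\end{equation}

\noindent\textbf{(F2)} Transversality \cite{FHS,U1}. Orbits can be made nondegenerate by perturbing $H$ near the degenerate ones. Floer data can then be made regular by perturbing $J$ near the orbits. Continuation data between regular Floer data can be made regular by a perturbation of $H_s$ that vanishes outside $(0,1)\times U$, where $U\subset\hat W$ is open and $\phi$-invariant, provided every trajectory meets $U$ at some $s\in(0,1)$. All these perturbations can be taken arbitrarily $C^\infty$-small, with support in a fixed compact set.
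\smallskip

We need the action only for orbits that avoid the support of $\phi$. For these we put
\begin{equation}\label{eq:action}
\A_H(\gamma)=-\int_0^1\big(\lambda(\dot\gamma)+H_t(\gamma)\big)\,dt=\int_0^1\big(dH_t(Z)-H_t\big)(\gamma)\,dt,
\end{equation}
where the second equality is \eqref{eq:lambdaX}.

\subsection{Notation}
Fix $W_1\subset W_2$ and $\phi$ as in Theorem~\ref{thm:main}. The two boundaries are allowed to touch. The Liouville flow identifies $\hat W_1$ with the open set $\bigcup_\tau\psi^\tau(W_1)\subset\hat W_2$. Let $r_j$ be the radial coordinate of $W_j$, and set $r_1=\infty$ on $\hat W_2\setminus\hat W_1$. Since $\psi^\tau(W_1)\subset\psi^\tau(W_2)$ for all $\tau$,
\begin{equation}\label{eq:radii}
r_2\le r_1.
\end{equation}
A \emph{collar} is a set $N=\{\rho\le r_1\le\bar\rho\}$ with $0<\rho<\bar\rho<\infty$ and $\operatorname{supp}\phi\subset\{r_1<\rho\}$. An orbit is \emph{inner} if it lies in $\{r_1<\rho\}$, and \emph{outer} if it lies in $\{r_1>\bar\rho\}$.

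\section{Transfer morphism}

The morphism will be induced by the projection that deletes the outer orbits. We first write down the Hamiltonian, then prove the confinement lemma, and finally pass to the limit.

\subsection{Model Hamiltonians}

\begin{lemma}\label{lem:model}
Let $0<\alpha<\beta$ and $L>1$. There is a smooth function $G$ on $\{r_1>0\}\subset\hat W_2$ that equals $\beta r_1$ where $r_1\le L-1$, equals $\alpha r_2+(\beta-\alpha)L$ where $r_2\ge L+1$, and satisfies
\begin{equation}\label{eq:model}
dG(Z)<G,\qquad \alpha r_2+(\beta-\alpha)L-\beta\le G<\beta r_1\qquad\text{on }\{r_1>L-1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the convolution of $\max(r-L,0)$ with a smooth even probability density that is positive exactly on $(-1,1)$. Then $g$ is convex, vanishes for $r\le L-1$, and equals $r-L$ for $r\ge L+1$. Both $g$ and $\nu(r)=rg'(r)-g(r)$ are nondecreasing and are positive for $r>L-1$. Put
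\[G=\beta\big(r_1-g(r_1)\big)+\alpha\,g(r_2).\]
For $r\ge L+1$ the functions $r-g(r)$ and $\nu(r)$ equal $L$, and we give them this value at $r=\infty$. Thus $G$ is smooth, and by \eqref{eq:radii} it has the stated form in the two regions. Where $r_1>L-1$, \eqref{eq:radii} gives
\[dG(Z)-G=\alpha\,\nu(r_2)-\beta\,\nu(r_1)\le(\alpha-\beta)\,\nu(r_1)<0,\]
and in the same way $G<\beta r_1$. The lower bound holds because there $r_1-g(r_1)\ge L-1$ and $g(r_2)\ge r_2-L$.
\end{proof}

\subsection{The cut-off action}

\begin{definition}
Floer data $(H,J)$ on $\hat W_1$ or $\hat W_2$ is \emph{adapted} to a collar $N$ if all outer orbits have negative action and
\begin{equation}\label{eq:collar}
H=\beta r_1,\qquad dr_1\circ J=-\lambda\qquad\text{on }N,
\end{equation}
where $\beta>0$ is admissible for $W_1$. Continuation data between adapted Floer data is \emph{adapted} if it satisfies \eqref{eq:collar} for some function $\beta(s)$, and $\partial_sH_s\ge0$ on $\{r_1\ge\rho\}$.
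\end{definition}

The flow of an adapted Hamiltonian preserves each level of $r_1$ in $N$ and has no orbit there. Hence every orbit is either inner or outer. The next lemma applies in particular to $s$-independent data.

\begin{lemma}\label{lem:confine}
For adapted continuation data, every trajectory that ends at an inner orbit starts at an inner orbit and is contained in $\{r_1\le\rho\}$.
\end{lemma}

\begin{proof}
Let $u$ be such a trajectory. Put $f=r_1\circ u$ and $\theta=u^\ast\lambda+H_{s,t}(u)\,dt$. By \eqref{eq:floer},
\begin{equation}\label{eq:dtheta}
d\theta=\big(\omega(\partial_su,\partial_tu-X_H)+\partial_sH\big)\,ds\wedge dt=\big(|\partial_su|^2+\partial_sH\big)\,ds\wedge dt.
\end{equation}
On $N$ we have $\lambda(X_H)=-H$, $dr_1(X_H)=0$ and $\lambda\circ J=dr_1$. So on $u^{-1}(N)$,
\begin{equation}\label{eq:theta}
\theta(\partial_t)=\lambda(J\partial_su)=\partial_sf,\qquad \theta(\partial_s)=-dr_1(J\partial_su)=-\partial_tf.
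\end{equation}
Choose a smooth nondecreasing function $\chi$ that vanishes exactly on $[0,\rho]$ and equals $1$ on $[\bar\rho,\infty]$. As $\phi$ is supported in $\{r_1<\rho\}$, the form $\chi(f)\theta$ is $1$-periodic in $t$. By \eqref{eq:dtheta} and \eqref{eq:theta},
\[d\big(\chi(f)\theta\big)=\Big(\chi'(f)\,|\nabla f|^2+\chi(f)\big(|\partial_su|^2+\partial_sH\big)\Big)\,ds\wedge dt.\]
Both summands are nonnegative. Since $\chi(f)=0$ for large $s$, Stokes' theorem gives
\[0\le\int_{\R\times\R/\mathbb Z}d\big(\chi(f)\theta\big)=
\begin{cases}\A_{H_{-\infty}}(\gamma_-)&\text{if $\gamma_-$ is outer,}\\ 0&\text{if $\gamma_-$ is inner.}\end{cases}\]
Outer orbits have negative action, so $\gamma_-$ is inner and the integrand vanishes. Then $\chi'(f)\nabla f=0$, so $\chi(f)$ is constant, hence zero. This means $f\le\rho$.
\end{proof}

\subsection{Construction}

\begin{definition}
\emph{Transfer data} $D$ consists of
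\begin{itemize}
\item a collar $N$;
\item regular Floer data $(H,J)$ on $\hat W_2$, of slope $\alpha_D>0$, adapted to $N$;
\item Floer data $(K,I)$ on $\hat W_1$ that agrees with $(H,J)$ on $\{r_1\le\bar\rho\}$ and has $K=\beta_Dr_1$ on $\{r_1\ge\rho\}$.
\end{itemize}
The \emph{height} $h(D)$ is the least $\beta$ such that $H\le\beta r_1$ on $\{r_1\ge\rho\}$.
\end{definition}

Clearly $\beta_D\le h(D)$, and $h(D)<\infty$ by \eqref{eq:radii}. The orbits of $K$ are exactly the inner orbits of $H$. Apply Lemma~\ref{lem:confine} in both $\hat W_1$ and $\hat W_2$. It shows that $(H,J)$ and $(K,I)$ have the same trajectories ending at any inner orbit, and that these start at inner orbits. Hence $(K,I)$ is regular, and deleting the outer orbits is a chain map $\pi_D\colon CF(H,J)\to CF(K,I)$. It induces
\[T_D\colon HF(W_2,\phi,\alpha_D)\to HF(W_1,\phi,\beta_D).\]
Replacing $N$ by a smaller collar does not change $\pi_D$.

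We say that $D^+$ \emph{dominates} $D^-$ if its collar contains the collar $\{\rho\le r_1\le\bar\rho\}$ of $D^-$, if $\alpha_{D^-}\le\alpha_{D^+}$, and if $H^-<H^+$ on $\{r_1\ge\rho\}$.

\begin{lemma}\label{lem:commute}
If $D^+$ dominates $D^-$, then $T_{D^+}\circ c=c\circ T_{D^-}$.
\end{lemma}

\begin{proof}
Use the collar $N$ of $D^-$ for both. Let $\sigma$ be smooth and nondecreasing, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $\sigma'>0$ on $[0,1]$. Put
\[H_s=(1-\sigma(s))H^-+\sigma(s)H^+,\qquad K_s=(1-\sigma(s))K^-+\sigma(s)K^+.\]
Choose homotopies $J_s$ and $I_s$ that agree on $\{r_1\le\bar\rho\}$ and satisfy \eqref{eq:collar}. This is possible because the almost complex structures satisfying \eqref{eq:collar} form a contractible space. Both sets of continuation data are adapted. By Lemma~\ref{lem:confine} they have the same trajectories ending at inner orbits, and these start at inner orbits. So if $(H_s,J_s)$ is regular, then so is $(K_s,I_s)$, and $\pi_{D^+}\circ c=c\circ\pi_{D^-}$ holds on chains.

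It remains to arrange regularity. Suppose a trajectory maps $(0,1)\times\R$ into $N$. Then \eqref{eq:dtheta} and \eqref{eq:theta} give $\Delta f\ge\rho\,\beta'(s)$ there. So $m(s)=\int_0^1f\,dt$ takes values in $[\rho,\bar\rho]$ and satisfies $m''\ge\rho\min_{[0,1]}\beta'>0$ on $(0,1)$. We rule this out by taking $\bar\rho$ close enough to $\rho$. Now (F2) applies with $U=\hat W_2\setminus N$. The perturbed data is still adapted, since $\partial_sH_s>0$ on $[0,1]\times\{r_1\ge\rho\}$. On $\{r_1<\rho\}$ we make the same perturbation of $K_s$.
\end{proof}

\begin{lemma}\label{lem:cofinal}
Let $0<\alpha<\beta<\infty$ be admissible for $W_2$ and $W_1$, respectively. Consider finitely many (possibly no) transfer data $D$ with $\alpha_D\le\alpha$ and $h(D)<\beta$. There is transfer data $E$ that dominates all of them and has $\alpha_E=\alpha$ and $\beta_E=h(E)=\beta$.
\end{lemma}

\begin{proof}
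The given Hamiltonians are bounded above by $\alpha r_2+C$ for some $C$. Choose a collar $N=\{\rho\le r_1\le L-1\}$ that contains the given collars, with $(\beta-\alpha)L-\beta>C$. Choose a nondegenerate $K$ on $\hat W_1$ that equals $\beta r_1$ on $\{r_1\ge\rho\}$. Let $H$ equal $K$ on $\{r_1\le\rho\}$ and the function $G$ of Lemma~\ref{lem:model} on $\{r_1\ge\rho\}$.

On $N$ we have $H=\beta r_1$, which exceeds each given Hamiltonian from its collar onwards, as $h(D)<\beta$. On $\{r_1>L-1\}$, \eqref{eq:model} gives
\[dH(Z)<H,\qquad \alpha r_2+C<H<\beta r_1.\]
The outer orbits fill a compact subset of $\{r_1>L-1\}$. A small perturbation near this subset makes them nondegenerate and preserves these strict inequalities. By \eqref{eq:action} the outer orbits then have negative action. Finally, use (F2) to choose a regular $J$ that satisfies \eqref{eq:collar} on $N$. Let $I$ be any extension of $J|_{\{r_1\le L-1\}}$ to Floer data on $\hat W_1$.
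\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\D(a,b)$ be the set of transfer data with $\alpha_D<a$ and $h(D)<b$. For $D\in\D(a,b)$ put
\[S_D=c\circ T_D\colon HF(W_2,\phi,\alpha_D)\to HF(W_1,\phi,b).\]
Since $a\le b$, Lemma~\ref{lem:cofinal} shows that every admissible $\alpha\in(0,a)$ occurs as some $\alpha_D$. Let $D,D'\in\D(a,b)$ with $\alpha_D\le\alpha_{D'}$. Pick an admissible $\beta<b$ larger than $\alpha_{D'}$, $h(D)$ and $h(D')$. Lemma~\ref{lem:cofinal} gives $E\in\D(a,b)$ that dominates $D$ and $D'$ and has $\alpha_E=\alpha_{D'}$. By Lemma~\ref{lem:commute}, $S_{D'}=S_E$ and $S_D=S_E\circ c$. Therefore $S_D=S_{D'}\circ c$. By \eqref{eq:limit}, there is a unique linear map $T_{a,b}$ such that
\begin{equation}\label{eq:def}
T_{a,b}\circ c=c\circ T_D\qquad\text{for all }D\in\D(a,b).
\end{equation}

For the square \eqref{eq:square}, note that $\D(a,b)\subset\D(a',b')$. By \eqref{eq:def}, both ways around the square become $c\circ T_D$ when precomposed with the continuation map from $HF(W_2,\phi,\alpha_D)$, for any $D\in\D(a,b)$. By \eqref{eq:limit} they are equal.

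Now let $\phi=\id$. We recall the definition of \eqref{eq:viterbo}; see \cite{V}, \cite[\S4.1]{G}, \cite[\S5]{CO} or \cite[\S2.2]{Z}. One takes Hamiltonians that are small on $W_1$ and, moving outwards, are successively
\begin{itemize}
\item convex in $r_1$, and then equal to $\beta r_1-e$ on a collar, with $e>0$;
\item concave in $r_1$, and then constant;
\item convex in $r_2$, and then equal to $\alpha r_2+C$, the plateau being so high that $C+e>0$.
\end{itemize}
They are slightly perturbed near their orbits, and $dr_1\circ J=-\lambda$ on the collar. One projects onto the inner orbits and identifies the quotient with the complex of the linearly extended Hamiltonian on $\hat W_1$. Viterbo's map is the direct limit of the induced maps as $\alpha,\beta\to\infty$.

Add the constant $e$ to such a Hamiltonian and call the result $H$. Before perturbation, $dH(Z)-H$ vanishes on the collar. By concavity it is negative as soon as the slope drops below $\beta$, and it stays negative on the plateau. By convexity it is at most $-(C+e)$ from there on. So the outer orbits have negative action, and this persists under a small perturbation. Thus the data defining Viterbo's map belong to $\D(\infty,\infty)$, and the projections are the maps $\pi_D$. Hence Viterbo's map satisfies \eqref{eq:def} for data with arbitrarily large $\alpha_D$, and so it equals $T_{\infty,\infty}$.
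\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Choose $\alpha<a$ and $\beta\in(\alpha,b)$ so that $[\alpha,a]$ contains no period of $\partial W_2$ and $[\beta,b]$ contains no period of $\partial W_1$. Carry out the construction of Lemma~\ref{lem:cofinal} for the empty collection, with $\rho=1$ and $L=3$. The part of $H$ on $\{r_1\ge1\}$ can be chosen once for all $\phi$. So the number $k$ of outer orbits of the resulting data $E$ is independent of $\phi$. The chain map $\pi_E$ is onto and has a $k$-dimensional kernel. Its long exact sequence gives $\dim\ker T_E+\dim\operatorname{coker}T_E\le k$. By (F1) and \eqref{eq:def}, $T_{a,b}$ differs from $T_E$ by isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
Apply Theorem~\ref{thm:bound} to $\phi^m$ with $a=b=\varepsilon$. The dimensions of $HF(W_1,\phi^m,\varepsilon)$ and $HF(W_2,\phi^m,\varepsilon)$ differ by an amount bounded independently of $m$.
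\end{proof}

\end{document}
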